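# An optimal hypergraph container lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos and Samotij proved a container lemma for $r$-uniform hypergraphs in which fingerprints have size at most $8r^2p|V|$ and the edges inside each container $C$ have a cover of $p$-weight at most $p|C|$ by sets of size at least two. We replace the factor $8r^2$ by $O(\log r)$, with no dependence on $|V|$ or $p$, and we prove that this is best possible up to an absolute constant. We deduce a large deviation form of the Park–Pham theorem with the optimal loss $O(\log r)$, which answers a question of Campos and Samotij.

## 1. Introduction

A *hypergraph* $\mathcal H$ on a finite set $V$ is a family of nonempty subsets of $V$. It is *$r$-bounded* if all its edges have at most $r$ elements. We write $\mathcal I(\mathcal H)$ for the family of its independent sets and $\mathcal H[C]$ for the family of its edges contained in $C$. The $p$-random subset of $V$ is denoted by $V_p$. Logarithms are natural.

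A hypergraph $\mathcal G$ *covers* $\mathcal H$ if every edge of $\mathcal H$ contains an edge of $\mathcal G$. Put
$$w_p(\mathcal G)=\sum_{E\in\mathcal G}p^{|E|},\qquad c_p(\mathcal H)=\min\{w_p(\mathcal G):\mathcal G\text{ covers }\mathcal H\}.$$

### 1.1 Previous results

The container lemmas of Balogh, Morris and Samotij [2] and of Saxton and Thomason [10] lose a factor that is superexponential in the uniformity $r$. Balogh and Samotij [3] made the loss polynomial. The main theorem of Campos and Samotij [6] makes it quadratic.

**Theorem A** ([6, Theorem A]). *Let $\mathcal H$ be an $r$-uniform hypergraph on $V$ and let $0<p\le 1/(8r^2)$. There are a family $\mathcal S\subseteq 2^V$ and functions $g:\mathcal I(\mathcal H)\to\mathcal S$ and $f:\mathcal S\to2^V$ such that:*

- *(a) $g(I)\subseteq I\subseteq f(g(I))$ for every $I\in\mathcal I(\mathcal H)$;*
- *(b) $|S|\le 8r^2p|V|$ for every $S\in\mathcal S$;*
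- *(c) for every $S\in\mathcal S$, with $C=f(S)$, some hypergraph $\mathcal G$ on $C$ with all edges of size at least two covers $\mathcal H[C]$ and satisfies $w_p(\mathcal G)\le p|C|$.*

They also asked [6, Question 7.1] for the smallest $K(r)$ such that every $r$-bounded $\mathcal H$ satisfies
$$\mathbb P\big(V_p\in\mathcal I(\mathcal H)\big)\le\exp\big(-c_{p/K(r)}(\mathcal H)\big),$$
and they obtained $\Omega(\log r)\le K(r)\le O(r^2)$.

Very recently, Campos and Cheng [5] proved a container lemma with a cover condition and logarithmic dependence on the parameters. It has been applied in [11, 12]. In the form quoted in [11, Theorem 2.1], their result gives a strong probability bound for $N$-vertex hypergraphs with $c_q(\mathcal H)\ge4\delta qN$, provided that
$$p\ \ge\ \frac{2^{12}\log(1/\delta)}{\delta}\,(\log N)^2\,q. \tag{1}$$
The loss here is $(\log N)^2$, which grows with the number of vertices even when $r$ is fixed. We did not have access to the full text of [5], so our comparison is with this quoted form. Our proofs do not use [5].

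### 1.2 New results

**Theorem 1.** *Let $r\ge2$, let $\mathcal H$ be an $r$-bounded hypergraph on $V$, and let $p,\delta\in(0,1]$. There are a family $\mathcal S\subseteq 2^V$ and functions $g:\mathcal I(\mathcal H)\to\mathcal S$ and $f:\mathcal S\to2^V$ such that:*

- *(a) $g(I)\subseteq I\subseteq f(g(I))$ for every $I\in\mathcal I(\mathcal H)$;*
- *(b) $|S|\le 2^{25}(\log r+1/\delta)\,p|V|$ for every $S\in\mathcal S$;*
- *(c) for every $S\in\mathcal S$, with $C=f(S)$, some hypergraph $\mathcal G_S$ on $C$ with all edges of size at least two covers $\mathcal H[C]$ and satisfies*
$$w_p(\mathcal G_S)\le\delta\min\{p|C|,\ p|V\setminus C|+1\}.$$

*Moreover, every $I\in\mathcal I(\mathcal H)$ is independent in $\mathcal G_{g(I)}$.*

Taking $\delta=1$ gives Theorem A, for all $r$-bounded hypergraphs and all $p$, with (b) replaced by
$$|S|\le 2^{27}\,p|V|\log r. \tag{2}$$
We have not optimised the constants. The order of (2) cannot be improved.

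**Theorem 2.** *Let $r\ge36$ and $0<p\le1/(8\log r)$. For every sufficiently large $N$ there is an $r$-uniform hypergraph on $N$ vertices with the following property. If $\mathcal S,f,g$ satisfy (a) and (c) of Theorem A, then*
$$\max_{S\in\mathcal S}|S|\ge\frac{pN\log r}{640}\qquad\text{and}\qquad |f(\mathcal S)|\ge\exp\Big(\frac{pN\log r}{80}\Big).$$

So the optimal fingerprint size in Theorem A is $\Theta(p|V|\log r)$. For the logarithm of the *number* of containers, our upper and lower bounds differ by the usual factor of order $\log(1/(p\log r))$ that comes from counting fingerprints.

Our third result determines the order of $K(r)$.

**Theorem 3.** *Let $r\ge2$, let $\mathcal H$ be an $r$-bounded hypergraph on $V$, and let $q>0$. If $2^{34}q\log r\le p\le1$, then*
$$\mathbb P\big(V_p\in\mathcal I(\mathcal H)\big)\le\exp\Big(-\frac{p}{100\,q}\,c_q(\mathcal H)\Big).$$
*In particular, $K(r)\le2^{34}\log r$.*

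Together with the lower bound in [6], this gives $K(r)=\Theta(\log r)$.

If $c_q(\mathcal H)\ge4\delta qN$, then Theorem 3 gives the bound $e^{-\delta pN/25}$ as soon as $p\ge2^{34}q\log r$. Compared with (1), the factor $(\log N)^2$ becomes $\log r$ and the dependence on $\delta$ disappears. The case $c_q(\mathcal H)\ge1/2$ recovers, up to constants, the Park–Pham theorem [9] and its strengthening by Bell [4].

We also record the usual degree form. Let $\Delta_\ell(\mathcal H)$ be the largest number of edges containing a given $\ell$-set.

**Corollary 4.** *Let $r\ge2$, $\tau\in(0,1)$ and $D\ge1$. Let $\mathcal H$ be a nonempty $r$-uniform hypergraph on $V$ with*
$$\Delta_1(\mathcal H)\le D\,\frac{|\mathcal H|}{|V|},\qquad \Delta_\ell(\mathcal H)\le\Big(\frac{\tau}{2^{28}\log r}\Big)^{\ell-1}\frac{|\mathcal H|}{|V|}\quad(2\le\ell\le r).$$
*Then there are $\mathcal S,f,g$ satisfying (a), with $|S|\le\tau|V|$ and $|f(S)|\le(1-\frac1{2D})|V|$ for all $S\in\mathcal S$.*

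The strongest version of this statement in [6], in the remark in Section 5, has $2^6r\log r$ in place of $2^{28}\log r$.

### 1.3 Method

Each fingerprint is an outcome of the random greedy process in a suitable down-set. The main step is Lemma 7. It implies that running the process for time $O(p)$ shrinks all forbidden sets of a given size by a constant factor, apart from a family with a cheap cover.

The proof of Lemma 7 uses the minimal fragment counting of Park and Pham [9], which builds on [1, 7]. The additional ingredient is a recursion over nested time intervals, which makes that counting work in an arbitrary down-set. We pass from one fingerprint to a full system by the query scheme that goes back to Kleitman and Winston [8], with queries about sets as in [6]. Theorems 2 and 3 both come from one gluing construction.

Apart from the inequalities of Markov and Chebyshev, we use only two standard facts.

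- *Harris's inequality:* decreasing events are positively correlated under a product measure.
- *Hoeffding's inequality:* $\mathbb P(\mathrm{Bin}(m,x)<m/4)\le e^{-m/8}$ for $x\ge1/2$.

## 2. The random greedy process

In Sections 2 and 3, fix a nonempty down-set $\mathcal D\subseteq2^V$. Its members are called *faces*. A set $E\subseteq V$ is *forbidden over* a face $X$ if $X\cup E\notin\mathcal D$. This property is preserved when $E$ or the face $X$ is enlarged. Put
$$C(X)=\{v\in V:X\cup\{v\}\in\mathcal D\},\qquad \beta(X)=|V\setminus C(X)|.$$
The function $\beta$ is increasing.

Let $\omega=(\omega_v)_{v\in V}$ be uniformly distributed in $(0,1]^V$. Start with the empty set and examine the vertices in increasing order of their *times* $\omega_v$, breaking ties by a fixed order. Accept a vertex if adding it to the current set gives a face, and reject it otherwise. Let $X_t=X_t(\omega)$ be the set of accepted vertices $v$ with $\omega_v\le t$.

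**Lemma 5 (insertion).** *Let $b\le1$, and let $U\subseteq V\setminus X_b(\omega)$ satisfy $X_b(\omega)\cup U\in\mathcal D$. Suppose that $\omega'$ agrees with $\omega$ outside $U$ and that $\omega'_u\le b$ for all $u\in U$. Then*
$$X_t(\omega')=X_t(\omega)\cup\{u\in U:\omega'_u\le t\}\qquad\text{for all }t\le b.$$

*Proof.* Every $u\in U$ has $\omega_u>b$, since otherwise it would have been accepted by time $b$. So, up to time $b$, the new run examines the same vertices as the old run in the same order, with the vertices of $U$ interspersed.

We claim that the current set of the new run is always the current set of the old run together with the part of $U$ examined so far. Argue by induction along the new run. A vertex of $X_b(\omega)\cup U$ is accepted, because the resulting set lies in the face $X_b(\omega)\cup U$. A vertex rejected in the old run is rejected again, because the current set of the new run contains that of the old run. ∎

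**Lemma 6 (switching).** *Fix $U\subseteq V$ and intervals $J_u\subseteq(0,1]$ of length $\theta$, for $u\in U$. Let $\mathcal A$ and $\mathcal B$ be events. Suppose that $\omega'\in\mathcal B$ whenever $\omega'$ agrees with some $\omega\in\mathcal A$ outside $U$ and $\omega'_u\in J_u$ for all $u\in U$. Then $\theta^{|U|}\mathbb P(\mathcal A)\le\mathbb P(\mathcal B)$.*

*Proof.* Fix the coordinates outside $U$. If the corresponding section of $\mathcal A$ is nonempty, then the section of $\mathcal B$ has measure at least $\theta^{|U|}$. Now integrate. ∎

All events below depend only on the relative order of the $\omega_v$ and finitely many fixed numbers, so they are measurable.

## 3. Sets that do not shrink have a cheap cover

A *chain* on an interval $[a,b]\subseteq[0,1]$, where $a<b$, is any family $\mathbf X=(X_t)_{a\le t\le b}$ of faces that is nondecreasing in $t$. The process of Section 2 gives a random chain on each interval, which we call the *greedy chain*.

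A set $E$ is *$k$-rigid* for $\mathbf X$ if

- $E$ is forbidden over $X_a$, and
- no subset of $E$ with at most $|E|-k$ elements is forbidden over $X_b$.

Call a pair $(s,k)$ of positive integers *admissible* if $k=1$, or if $k$ is a power of two and $s\ge3k$.

**Lemma 7.** *For each admissible pair $(s,k)$ there is a rule that assigns to every chain $\mathbf X$, on every interval $[a,b]$, a family $\mathcal K_{s,k}(\mathbf X)\subseteq2^V$ with the following properties.*

- *(i) Every $K\in\mathcal K_{s,k}(\mathbf X)$ is forbidden over $X_b$ and satisfies $s-k<|K|\le s$.*
- *(ii) Every $s$-set that is $k$-rigid for $\mathbf X$ contains a member of $\mathcal K_{s,k}(\mathbf X)$.*
- *(iii) If $\mathbf X$ is the greedy chain on $[a,b]$, then*
$$\mathbb E\,w_{b-a}\big(\mathcal K_{s,k}(\mathbf X)\big)\le2^{7s}\,(b-a)\,\mathbb E\,\beta(X_b).$$

The idea is as follows. As in [9], we would like to insert a minimal fragment of $E$ into the random set and then recover it from a canonical witness. Lemma 5 only permits insertions that produce a face. By rigidity it is enough to leave out $k$ vertices of $E$, but we then need a cheap description of the vertices left out. The lemma itself, applied at half the scale on a shorter interval, supplies one.

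*Proof.* Fix a linear order on $2^V$. For a face $X$ and a set $Z\subseteq V$, let $W(X,Z)$ be the first subset of $Z$ that has at most $s$ elements and is forbidden over $X$. If there is no such subset, put $W(X,Z)=\emptyset$. We use induction on $k$, for all $s$ simultaneously.

**The case $k=1$.** Let $\mathcal K_{s,1}(\mathbf X)$ consist of all $1$-rigid $s$-sets. Then (i) and (ii) are clear.

For (iii), fix a vertex $v_E$ in each $s$-set $E$. Let $\mathcal A_E$ be the event that $E$ is $1$-rigid. Let $\mathcal B_E$ be the event that
$$v_E\notin C(X_b)\qquad\text{and}\qquad W\big(X_a,X_b\cup\{v_E\}\big)=E.$$

Suppose that $\mathcal A_E$ holds. Then $E$ is a minimal set forbidden over $X_b$. Hence $E\cap X_b=\emptyset$ and $X_b\cup(E\setminus\{v_E\})\in\mathcal D$. The set $W=W(X_a,X_b\cup E)$ is forbidden over $X_a$, so $W\cap E$ is forbidden over $X_b$. Thus $E\subseteq W$, and so $W=E$ because $|W|\le s$.

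Now move the times of the vertices of $E\setminus\{v_E\}$ into $(a,b]$. By Lemma 5, this leaves $X_a$ unchanged and adds $E\setminus\{v_E\}$ to $X_b$. The new outcome therefore lies in $\mathcal B_E$. By Lemma 6, $(b-a)^{s-1}\mathbb P(\mathcal A_E)\le\mathbb P(\mathcal B_E)$.

For each outcome and each $v\notin C(X_b)$, at most one event $\mathcal B_E$ with $v_E=v$ holds. Hence
$$\mathbb E\,w_{b-a}\big(\mathcal K_{s,1}(\mathbf X)\big)=(b-a)^s\sum_E\mathbb P(\mathcal A_E)\le(b-a)\,\mathbb E\,\beta(X_b).$$

**The inductive step.** Let $k=2h$ and $s\ge6h$. The pair $(3h,h)$ is admissible, so the lemma holds for it by induction. Put
$$\theta=(b-a)/4,\qquad t_j=a+j\theta\quad(0\le j\le4).$$
For $i\in\{1,2\}$ and a set $P$ with $X_b\cup P\in\mathcal D$, define the chain
$$\mathbf X^{i,P}=(X_t\cup P)_{t_i\le t\le t_{i+1}}.$$

Consider tuples $\sigma=(i,P,L,K,K')$ in which $i\in\{1,2\}$, the sets $P,L,K\subseteq V$ are pairwise disjoint, and $K'\subseteq K$. Call such a tuple a *certificate* for $\mathbf X$ if:

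- (C1) $P\cup L$ is disjoint from $X_b$, and $X_b\cup P\cup L\in\mathcal D$;
- (C2) $K\in\mathcal K_{3h,h}(\mathbf X^{i,P})$;
- (C3) $P\cup L\subseteq W(X_a,\ X_b\cup P\cup L\cup K')$.

Let $\mathcal K_{s,k}(\mathbf X)$ consist of the sets $P\cup L\cup K$ that arise from certificates and have size in $(s-k,s]$.

*Proof of (i).* By (C2) and induction, $K$ is forbidden over $X_{t_{i+1}}\cup P$. So $P\cup L\cup K$ is forbidden over $X_b$. The size condition holds by definition.

*Proof of (ii).* Let $E$ be a $k$-rigid $s$-set. Choose an inclusion-minimal $F\subseteq E$ such that $X_b\cup F$ contains a set of size at most $s$ that is forbidden over $X_a$. Such an $F$ exists, since $E$ itself has this property. Minimality gives
$$F\cap X_b=\emptyset,\qquad F\subseteq W(X_a,X_b\cup F). \tag{3}$$
Also $F$ is forbidden over $X_b$, so rigidity gives $|E\setminus F|<2h$.

Let $d(t)$ be the least size of a subset of $E$ that is forbidden over $X_t$. This function is nonincreasing on $[a,b]$, and $s-2h<d(t)\le s$. So there is $i\in\{1,2\}$ with
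$$d(t_i)-d(t_{i+1})<h. \tag{4}$$
Choose $T\subseteq E$ of size $d(t_i)$ that is forbidden over $X_{t_i}$. We have $|T|>s-2h\ge4h$ and $|T\setminus F|<2h$. Hence we can choose a set $A$ with
$$T\setminus F\subseteq A\subseteq T,\qquad |A|=3h.$$
Put $P=T\setminus A$. Then $P\subseteq F$. Since $|P|\le s-3h$, rigidity gives $X_b\cup P\in\mathcal D$.

We claim that $A$ is $h$-rigid for $\mathbf X^{i,P}$. It is forbidden over $X_{t_i}\cup P$, because $P\cup A=T$. If $A'\subseteq A$ and $|A'|\le|A|-h$, then by (4),
$$|P\cup A'|\le d(t_i)-h<d(t_{i+1}).$$
So $A'$ is not forbidden over $X_{t_{i+1}}\cup P$, which proves the claim.

By induction, $A$ contains some $K\in\mathcal K_{3h,h}(\mathbf X^{i,P})$, and $|K|>2h=k$. Put
$$L=F\setminus(P\cup K),\qquad K'=F\cap K.$$
The sets $P,L,K$ are pairwise disjoint subsets of $E$, and $F=P\cup L\cup K'$.

Since $|P\cup L|\le s-|K|<s-k$, rigidity gives $X_b\cup P\cup L\in\mathcal D$. Together with (3), this proves (C1) and (C3). Condition (C2) holds by the choice of $K$. Finally, $P\cup L\cup K$ lies between $F$ and $E$, so its size is in $(s-k,s]$. It is therefore a member of $\mathcal K_{s,k}(\mathbf X)$ contained in $E$.

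*Proof of (iii).* Let $\mathbf X$ be the greedy chain. For a fixed tuple $\sigma=(i,P,L,K,K')$, let $\mathcal A_\sigma$ be the event that $\sigma$ is a certificate. Let $\mathcal B_\sigma$ be the event that:

- $K\in\mathcal K_{3h,h}(\mathbf X^{i,\emptyset})$;
- $P\cup L\subseteq W(X_a,X_b\cup K')$;
- $\omega_u\le t_1$ for all $u\in P$, and $\omega_u>t_3$ for all $u\in L$.

Take $\omega\in\mathcal A_\sigma$. Obtain $\omega'$ by moving the times of the vertices of $P$ into $(t_0,t_1]$ and those of $L$ into $(t_3,t_4]$. By (C1) and Lemma 5,
$$\begin{aligned}X_a(\omega')&=X_a(\omega),\\ X_t(\omega')&=X_t(\omega)\cup P\qquad(t_1\le t\le t_3),\\ X_b(\omega')&=X_b(\omega)\cup P\cup L.\end{aligned}$$
In particular, $\mathbf X^{i,\emptyset}(\omega')=\mathbf X^{i,P}(\omega)$. So (C2) and (C3) imply that $\omega'\in\mathcal B_\sigma$. Lemma 6 gives
$$\theta^{|P|+|L|}\,\mathbb P(\mathcal A_\sigma)\le\mathbb P(\mathcal B_\sigma).$$

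Next fix an outcome, an index $i$ and a set $K\in\mathcal K_{3h,h}(\mathbf X^{i,\emptyset})$. We count the tuples $\sigma$ with these $i$ and $K$ for which $\mathcal B_\sigma$ holds. There are at most $2^{3h}$ choices of $K'$. Given $K'$, there are at most $2^s$ choices of the subset $P\cup L$ of $W(X_a,X_b\cup K')$. The times then determine $P$ and $L$. Therefore
$$\begin{aligned}\mathbb E\,w_\theta\big(\mathcal K_{s,k}(\mathbf X)\big)&\le\sum_\sigma\theta^{|P|+|L|+|K|}\,\mathbb P(\mathcal A_\sigma)\le\sum_\sigma\theta^{|K|}\,\mathbb P(\mathcal B_\sigma)\\&\le2^{s+3h}\sum_{i=1}^2\mathbb E\,w_\theta\big(\mathcal K_{3h,h}(\mathbf X^{i,\emptyset})\big)\\&\le2^{s+3h}\cdot2\cdot2^{21h}\,\theta\,\mathbb E\,\beta(X_b).\end{aligned}$$
The last step uses the induction hypothesis on the intervals $[t_i,t_{i+1}]$, which have length $\theta$, and the monotonicity of $\beta$.

All members of $\mathcal K_{s,k}(\mathbf X)$ have size at most $s$, so replacing $w_\theta$ by $w_{b-a}=w_{4\theta}$ costs a factor of at most $4^s$. Since $2\theta\le b-a$ and $3s+24h\le7s$, we obtain (iii). ∎

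## 4. Proof of the container lemma

Fix $r,p,\delta$ as in Theorem 1. Define
$$R=\Big\lceil\frac{\log r}{\log(6/5)}\Big\rceil,\qquad r_j=(6/5)^j,\qquad \ell_j=2^{18}p\Big(1+\frac3{\delta r_j}\Big),\qquad \lambda=\sum_{j=1}^R\ell_j.$$
Since $R\le6\log r+1$ and $\sum_{j\ge1}1/r_j=5$, we have
$$p\le\lambda\le2^{22}(\log r+1/\delta)\,p. \tag{5}$$

Let $\mathcal H$ be an $r$-bounded hypergraph on an $n$-set $V$, and let $\mathcal D\subseteq\mathcal I(\mathcal H)$ be a nonempty down-set. Call $(S,\mathcal G)$ a *covering pair* for $(\mathcal D,\mathcal H)$ if:

- $S$ is a face of $\mathcal D$;
- $\mathcal G$ is a hypergraph on $C(S)$ that covers $\mathcal H[C(S)]$;
- every edge of $\mathcal G$ has size at least two and is forbidden over $S$.

**Lemma 8.** *There is a covering pair with $|S|\le3\lambda n$ and $w_p(\mathcal G)\le\delta\min\{pn/2,\ p\beta(S)+1\}$.*

*Proof.* If $\lambda>1$ or $n=0$, take a maximal face $S$. Then $C(S)=S$ is independent, and $\mathcal G=\emptyset$ works. So assume that $\lambda\le1$ and $n\ge1$.

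Split $[0,\lambda]$ into consecutive closed intervals $J_R,J_{R-1},\dots,J_1$, in this order, where $J_j$ has length $\ell_j$. Put $k(2)=1$. For $s\ge3$, let $k(s)$ be the largest power of two not exceeding $s/3$. Then $(s,k(s))$ is admissible and $s/6<k(s)\le s/2$ for all $s\ge2$.

For each integer $s$ with $2\le s\le r_R$, let $j(s)$ be the index $j$ with $r_{j-1}<s\le r_j$. Let $\mathcal K_s$ be the family that Lemma 7 assigns to the pair $(s,k(s))$ and the greedy chain on $J_{j(s)}$. Define
$$S=X_\lambda,\qquad \mathcal G_0=\bigcup_s\mathcal K_s,\qquad \mathcal G=\mathcal G_0[C(S)].$$

*The pair $(S,\mathcal G)$ is always a covering pair.* By Lemma 7(i), every member of $\mathcal K_s$ is forbidden over $S$ and has size at least $s/2+1\ge2$.

Let $E\in\mathcal H$ contain no member of $\mathcal G_0$. We claim that, at the start of $J_j$, the set $E$ has a subset of size at most $r_j$ that is forbidden over the current face, and that at the end of $J_j$ it has one of size at most $r_{j-1}$.

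At the start of $J_R$ we can take $E$ itself. Suppose that $E'$ is such a subset at the start of $J_j$, and let $s=|E'|$. If $s\le r_{j-1}$, keep $E'$. Otherwise $j(s)=j$, and by Lemma 7(ii) the set $E'$ is not $k(s)$-rigid on $J_j$. So at the end of $J_j$ it has a forbidden subset of size at most $s-k(s)\le5s/6\le r_{j-1}$. This proves the claim.

Since $r_0=1$ and $S$ is a face, $E$ contains a vertex outside $C(S)$. Hence $\mathcal G$ covers $\mathcal H[C(S)]$.

*The expected weight.* Let $j=j(s)$. Then $s/2\ge\max\{1,r_j/3\}$, so Bernoulli's inequality gives
$$\Big(1+\frac3{\delta r_j}\Big)^{s/2}\ge\frac1\delta,\qquad\text{and hence}\qquad (p/\ell_j)^{s/2}\le2^{-9s}\delta.$$
The members of $\mathcal K_s$ have size at least $s/2+1$. So Lemma 7(iii) gives
$$\mathbb E\,w_p(\mathcal K_s)\le(p/\ell_j)^{s/2+1}\,2^{7s}\,\ell_j\,\mathbb E\,\beta(S)\le4^{-s}\,\delta p\,\mathbb E\,\beta(S).$$
Summing over $s\ge2$, we get $\mathbb E\,w_p(\mathcal G)\le\delta p\,\mathbb E\,\beta(S)/12$.

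*Choosing an outcome.* Let $\varepsilon=\mathbb P(|S|>3\lambda n)$. The size of $S$ is at most the number of vertices with $\omega_v\le\lambda$, which has distribution $\mathrm{Bin}(n,\lambda)$. Markov's inequality gives $\varepsilon\le1/3$. Chebyshev's inequality gives $\varepsilon\le1/(4\lambda n)\le1/(4pn)$. Consequently the random variable
$$\xi=\frac{w_p(\mathcal G)}\delta-\frac{p\,\beta(S)}4+\frac{pn}2\,\mathbf 1\big[|S|>3\lambda n\big]$$
satisfies $\mathbb E\,\xi\le\varepsilon pn/2\le\min\{pn/6,1\}$.

Fix an outcome with $\xi\le\min\{pn/6,1\}$. Then $|S|\le3\lambda n$, since otherwise $\xi\ge pn/4$. Moreover,
$$w_p(\mathcal G)/\delta\le p\beta(S)/4+\min\{pn/6,1\}\le\min\{pn/2,\ p\beta(S)+1\}.\qquad∎$$

**Lemma 9.** *There is a covering pair with $|S|\le6\lambda n$ and $w_p(\mathcal G)\le\delta\min\{p|C(S)|,\ p\beta(S)+1\}$.*

*Proof.* We use induction on $n$. Take the pair $(S_1,\mathcal G_1)$ given by Lemma 8. If $|C(S_1)|\ge n/2$, which includes the case $n=0$, then this pair works.

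Otherwise, apply the induction hypothesis to
$$V'=C(S_1),\qquad \mathcal D'=\{Y\subseteq V':S_1\cup Y\in\mathcal D\},\qquad \mathcal H'=\mathcal H[V'].$$
Let $(S_2,\mathcal G)$ be the resulting pair, and put $S=S_1\cup S_2$.

The set $C(S)$ computed in $\mathcal D$ equals the set $C(S_2)$ computed in $\mathcal D'$. A set forbidden over $S_2$ in $\mathcal D'$ is forbidden over $S$ in $\mathcal D$. So $(S,\mathcal G)$ is a covering pair for $(\mathcal D,\mathcal H)$. We have $|S|\le3\lambda n+6\lambda|V'|\le6\lambda n$ and $w_p(\mathcal G)\le\delta p|C(S)|$. This suffices, because $|C(S)|<n/2<\beta(S)$. ∎

**Proof of Theorem 1.** Put $\mathcal D_1=\mathcal I(\mathcal H)$. As long as $\mathcal D_i$ is nonempty, apply Lemma 9 to $(\mathcal D_i,\mathcal H)$ to obtain a pair $(S_i,\mathcal G_i)$, and put
$$C_i=\{v\in V:S_i\cup\{v\}\in\mathcal D_i\},\qquad \mathcal D_{i+1}=\{I\in\mathcal D_i:S_i\not\subseteq I\}.$$
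Each $\mathcal D_{i+1}$ is a down-set, and $S_i\in\mathcal D_i\setminus\mathcal D_{i+1}$. So the sets $S_i$ are distinct and the process terminates.

Let $\mathcal S$ be the family of all $S_i$, and put $f(S_i)=C_i$ and $\mathcal G_{S_i}=\mathcal G_i$. Every $I\in\mathcal I(\mathcal H)$ belongs to exactly one difference $\mathcal D_i\setminus\mathcal D_{i+1}$. For this $i$, put $g(I)=S_i$.

Then $S_i\subseteq I\in\mathcal D_i$. As $\mathcal D_i$ is a down-set, $I\subseteq C_i$, and $I$ contains no set that is forbidden over $S_i$ in $\mathcal D_i$. This proves (a) and the final assertion. Parts (b) and (c) follow from Lemma 9 and (5). ∎

**Proof of Corollary 4.** We follow the deduction in [6, Section 5]. Apply Theorem 1 with $\delta=1$ and $p=\tau/(2^{27}\log r)$. By (2), every fingerprint has size at most $\tau|V|$. For $C=f(S)$,
$$|\mathcal H[C]|\le\sum_{E\in\mathcal G_S}\Delta_{|E|}(\mathcal H)\le\frac{|\mathcal H|}{|V|}\sum_{E\in\mathcal G_S}(p/2)^{|E|-1}\le\frac{w_p(\mathcal G_S)}{2p|V|}\,|\mathcal H|\le\frac{|\mathcal H|}2.$$
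Hence $|V\setminus C|\,\Delta_1(\mathcal H)\ge|\mathcal H|/2$, and so $|V\setminus C|\ge|V|/(2D)$. ∎

## 5. Optimality and large deviations

A container lemma detects cover weights of order $q|V|$, whereas $c_q(\mathcal H)$ may be much smaller. To bridge this gap, we place many blown-up copies of $\mathcal H$ at random on a common vertex set.

**Lemma 10 (gluing).** *Let $\mathcal H$ be a nonempty hypergraph on an $n$-set $V$ and let $q\in(0,1]$. Put $\alpha=25q/c_q(\mathcal H)$. Let $m\ge16\log(\alpha n)$ be an integer, and put $\hat p=4q/m$. For every sufficiently large $N$ there is a hypergraph $\widehat{\mathcal H}$ on $[N]$, with the same edge sizes as $\mathcal H$, such that the following hold.*

- *(G1) If $C\subseteq[N]$ and $\widehat{\mathcal H}[C]$ has a cover $\mathcal G$ with all edges of size at least two and $w_{\hat p}(\mathcal G)\le\hat pN$, then $|C|<N/2$.*
- *(G2) For every $\rho\in[0,1]$, with $\rho'=1-(1-\rho)^m$,*
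$$\mathbb P\big([N]_\rho\in\mathcal I(\widehat{\mathcal H})\big)\ge\mathbb P\big(V_{\rho'}\in\mathcal I(\mathcal H)\big)^{\alpha N/m}.$$

The cover by singletons shows that $c_q(\mathcal H)\le qn$. So $\alpha n\ge25$, $m>4$ and $\hat p<1$.

*Proof.* Put $M=\lfloor\alpha N/m\rfloor$. For large $N$,
$$M\,c_q(\mathcal H)>24qN/m. \tag{6}$$
We first find $m$-sets $B_{j,v}\subseteq[N]$, for $j\in[M]$ and $v\in V$, with the following properties, where $U_j=\bigcup_vB_{j,v}$.

- (D1) For each $j$, the sets $B_{j,v}$ with $v\in V$ are pairwise disjoint.
- (D2) Any two distinct points lie together in $U_j$ for at most two indices $j$.
- (D3) If $C\subseteq[N]$ and $|C|\ge N/2$, then at most $16N/m$ pairs $(j,v)$ satisfy $|B_{j,v}\cap C|<m/4$.

For each $j\in[2M]$ and $v\in V$, sample $m$ uniform points of $[N]$, all independently, and let $B_{j,v}$ be the set of these points. Let $N\to\infty$ with $n,m,\alpha$ fixed.

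Call $j$ *proper* if its $nm$ samples are distinct. The expected number of improper indices is at most $2M(nm)^2/N=O(1)$. So with high probability at least $M$ indices are proper.

The probability that two distinct points lie together in three of the sets $U_j$ is at most $N^2(2M)^3(nm/N)^6=O(1/N)$.

Fix $C$ with $|C|\ge N/2$. Call $(j,v)$ *deficient* if fewer than $m/4$ of its samples lie in $C$. These events are independent, and by Hoeffding's inequality each has probability at most $e^{-m/8}$. Put $t=\lceil16N/m\rceil$. The probability that at least $t$ pairs are deficient is at most
$$\Big(\frac{2eMn}t\,e^{-m/8}\Big)^t\le\big(\alpha n\,e^{-m/8}\big)^t\le e^{-mt/16}\le e^{-N}.$$
There are at most $2^N$ sets $C$, so with high probability each has fewer than $t$ deficient pairs. Keeping $M$ proper indices gives (D1)–(D3).

The edges of $\widehat{\mathcal H}$ are all sets $\{x_v:v\in E\}$, where $E\in\mathcal H$, $j\in[M]$, and $x_v\in B_{j,v}$ for each $v\in E$.

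*Proof of (G1).* Suppose that $C$ and $\mathcal G$ are as in (G1), but $|C|\ge N/2$. Fix $j$, and let $D_j=\{v\in V:|B_{j,v}\cap C|<m/4\}$. For each $v\notin D_j$, choose $x_v\in B_{j,v}\cap C$ uniformly and independently. The hypergraph
$$\big\{\{v\}:v\in D_j\big\}\ \cup\ \big\{T\subseteq V\setminus D_j:\{x_v:v\in T\}\in\mathcal G\big\}$$
covers $\mathcal H$. Indeed, if $E\in\mathcal H$ avoids $D_j$, then $\{x_v:v\in E\}$ is an edge of $\widehat{\mathcal H}[C]$, so it contains a member of $\mathcal G$.

A set $Q\in\mathcal G$ consists of chosen points with probability at most $(4/m)^{|Q|}$, and with probability zero unless $Q\subseteq U_j$. Taking the expected $q$-weight of the cover above, we get
$$c_q(\mathcal H)\le q|D_j|+\sum_{Q\in\mathcal G,\ Q\subseteq U_j}\hat p^{\,|Q|}.$$
Now sum over $j$. Every $Q\in\mathcal G$ has at least two points, so (D2) and (D3) give
$$M\,c_q(\mathcal H)\le16qN/m+2w_{\hat p}(\mathcal G)\le24qN/m.$$
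This contradicts (6).

*Proof of (G2).* For each $j$, let $Y_j$ be the set of $v\in V$ such that $[N]_\rho$ meets $B_{j,v}$. By (D1), $Y_j$ is distributed as $V_{\rho'}$. The set $[N]_\rho$ is independent in $\widehat{\mathcal H}$ exactly when all $M$ events $\{Y_j\in\mathcal I(\mathcal H)\}$ hold. These events are decreasing, and $M\le\alpha N/m$. So (G2) follows from Harris's inequality. ∎

We also need the standard union bound over fingerprints.

**Lemma 11.** *Let $\widehat{\mathcal H}$ be a hypergraph on $[N]$, let $\rho\in(0,1]$, and let $\mathcal S,f,g$ satisfy (a) for $\widehat{\mathcal H}$. If $|S|\le\rho N/32$ and $|f(S)|\le N/2$ for all $S\in\mathcal S$, then*
$$\mathbb P\big([N]_\rho\in\mathcal I(\widehat{\mathcal H})\big)\le e^{-\rho N/4}.$$

*Proof.* For each $S\in\mathcal S$ we have $\mathbb P(S\subseteq[N]_\rho\subseteq f(S))\le\rho^{|S|}e^{-\rho N/2}$. Moreover,
$$\sum_{S\in\mathcal S}\rho^{|S|}\le8^{\rho N/32}\sum_{S\subseteq[N]}(\rho/8)^{|S|}\le8^{\rho N/32}e^{\rho N/8}\le e^{\rho N/4}.\qquad∎$$

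**Proof of Theorem 3.** We may assume that $\mathcal H$ is nonempty. Take $\alpha,m,\hat p,N$ and $\widehat{\mathcal H}$ from Lemma 10, and put $\rho=p/m$.

Apply Theorem 1 to the $r$-bounded hypergraph $\widehat{\mathcal H}$, with density $\hat p$ and $\delta=1$. By (2), every fingerprint has size at most
$$2^{27}\hat pN\log r=2^{29}\,\frac{qN\log r}m\le\frac{\rho N}{32}.$$
By (G1), every container has fewer than $N/2$ vertices. Since $1-(1-\rho)^m\le p$, property (G2) and Lemma 11 give
$$\mathbb P\big(V_p\in\mathcal I(\mathcal H)\big)^{\alpha N/m}\le\mathbb P\big([N]_\rho\in\mathcal I(\widehat{\mathcal H})\big)\le\exp\Big(-\frac{pN}{4m}\Big).$$
Therefore
$$\mathbb P\big(V_p\in\mathcal I(\mathcal H)\big)\le\exp\Big(-\frac p{4\alpha}\Big)=\exp\Big(-\frac p{100\,q}\,c_q(\mathcal H)\Big).$$
Taking $q=p/(2^{34}\log r)$, so that $p/(100q)\ge1$, gives $K(r)\le2^{34}\log r$. ∎

This proof relies on the loss in Theorem 1 being independent of the number of vertices, since $N$ is not bounded in terms of $r$.

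**Proof of Theorem 2.** Let $|V|=r$, let $\mathcal H$ consist of the single edge $V$, and let $q=1$. Then $c_q(\mathcal H)=1$ and $\alpha=25$. Put $m=\lceil4/p\rceil$, so that
$$16\log(25r)\le32\log r\le m\le5/p,\qquad \hat p=4/m\le p.$$
For large $N$, let $\widehat{\mathcal H}$ be the $r$-uniform hypergraph given by Lemma 10.

Suppose that $\mathcal S,f,g$ satisfy (a) and (c) of Theorem A for $\widehat{\mathcal H}$ and $p$. Each cover $\mathcal G$ in (c) satisfies $w_{\hat p}(\mathcal G)\le(\hat p/p)\,w_p(\mathcal G)\le\hat pN$. By (G1), $|f(S)|<N/2$ for every $S\in\mathcal S$.

Put $\rho=(\log r)/(4m)$. Then $(p\log r)/20\le\rho\le1/128$, and $(1-\rho)^m\ge e^{-2\rho m}=r^{-1/2}$. Hence, with $\rho'=1-(1-\rho)^m$,
$$\mathbb P\big(V_{\rho'}\notin\mathcal I(\mathcal H)\big)\le\big(1-r^{-1/2}\big)^r\le e^{-\sqrt r}.$$
For $r\ge36$ we have $800e^{-\sqrt r}<\log r$. So (G2) gives
$$\mathbb P\big([N]_\rho\in\mathcal I(\widehat{\mathcal H})\big)\ge\big(1-e^{-\sqrt r}\big)^{25N/m}\ge\exp\Big(-\frac{50\,e^{-\sqrt r}N}m\Big)>e^{-\rho N/4}. \tag{7}$$
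By Lemma 11, some $S\in\mathcal S$ has $|S|>\rho N/32\ge pN(\log r)/640$.

Finally, each container contains $[N]_\rho$ with probability at most $e^{-\rho N/2}$. Together with (7), this gives
$$|f(\mathcal S)|\ge e^{\rho N/4}\ge\exp\Big(\frac{pN\log r}{80}\Big).\qquad∎$$
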